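\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Av}{\mathop{\mathrm{Av}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\co}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\title{Unsplittable principal classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of graphs is splittable if its members can be partitioned into parts drawn from a fixed finite list of its proper subclasses. We determine all graphs $H$ for which the class of graphs with no induced copy of $H$ is unsplittable, or equivalently vertex Ramsey. This completes a classification left open by R\"odl, Sauer and Zhu. We also show that, for finitely many forbidden induced subgraphs, the same property is undecidable.
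\end{abstract}

\section{Introduction}

One way to understand a hereditary class of structures is to colour each of its members with a bounded number of colours so that every colour class is simpler than the whole. The classes for which this is impossible are called \emph{unsplittable}. For permutations they were studied by Jel\'inek and Valtr \cite{JV}, who concentrated on the \emph{principal} classes, those defined by one forbidden pattern. Albert and Jel\'inek \cite{AJ} then found all the unsplittable classes of separable permutations, the counterparts of cographs, and asked for a better understanding of unsplittable classes in general.

For graphs the question is much older, and unsplittability is known there as the \emph{vertex Ramsey property} or as \emph{indivisibility}. Let $\Av(H)$ be the class of graphs with no induced copy of $H$. Folkman \cite{Folkman} proved in 1970 that $\Av(H)$ is unsplittable when $H$ is complete. Ne\v{s}et\v{r}il and R\"odl \cite{NR} extended this to all 2-connected graphs, and hence to their complements. R\"odl and Sauer \cite{RS} took up the full classification. They showed that, up to complementation, every remaining graph has a cut vertex which is adjacent either to all other vertices or to all but one, and they settled the first case. R\"odl, Sauer and Zhu \cite{RSZ} proved that $\Av(H)$ is splittable for a large family of graphs in the second case. To our knowledge the rest of that case has stayed open since 1995. More recent work on vertex Ramsey classes can be found in \cite{Girao,Guingona}.

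Here we finish the classification. Theorem~\ref{thm-main} states that \emph{$\Av(H)$ is unsplittable if and only if $H$ has at most three vertices, or $H$ is prime, or $H$ or its complement is 2-connected}. Thus the two classical constructions of Ramsey graphs, by substitution and by hypergraphs of large girth, account for every unsplittable principal class. We then show in Theorem~\ref{thm-undec} that \emph{no algorithm decides whether a class given by finitely many forbidden induced subgraphs is unsplittable}. So the classification has no effective extension to all finitely based classes.

We rely on two established ideas. One is that a class is splittable if two of its members cannot be amalgamated over a vertex; see \cite[Lemma 1.5]{JV}, where it is traced to Ne\v{s}et\v{r}il. The other is to plant copies of a graph on a hypergraph of large girth, as in \cite{EH,NR}. Our task is to build, for every remaining $H$, a sparse graph and a dense graph which both avoid $H$ but cannot share a prescribed vertex. We quote the result of \cite{RS} for the first case above, and treat the whole of the second case without using \cite{RSZ}. The undecidability proof borrows from Braunfeld's work on joint embedding \cite{Braunfeld} the idea of forcing a tiling to appear between two structures.

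\section{Terminology, notation and basic observations}

Graphs are finite and simple. We identify a set of vertices with the subgraph that it induces, and write $|G|$ for the number of vertices of $G$. A \emph{copy} of $F$ in $G$ is an induced subgraph together with an isomorphism from $F$, so we may speak of the vertex that \emph{plays} a given vertex of $F$. If there is such a copy then $G$ \emph{contains} $F$, and otherwise $G$ \emph{avoids} $F$. A \emph{class} is a set of graphs closed under isomorphism and induced subgraphs. A vertex is not counted among its own non-neighbours.

The complement of $G$ is $\co G$, and $G$ is \emph{co-connected} if $\co G$ is connected. We write $F+G$ for the disjoint union and $F\vee G$ for the \emph{join}, in which all edges between $F$ and $G$ are added. The \emph{cone} over $G$ is $K_1\vee G$. A vertex is \emph{dominating} if it is adjacent to all others. A \emph{module} is a set $X$ of vertices such that each vertex outside $X$ is adjacent to all of $X$ or to none of it. A graph $G$ is \emph{prime} if it has no module $X$ with $2\le |X|<|G|$.

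\subsection{Splitting and amalgamation}

A class $\cC$ is \emph{splittable} if it has proper subclasses $\cC_1,\dots,\cC_k$ such that every graph in $\cC$ has a vertex partition into $k$ possibly empty parts, the $i$th belonging to $\cC_i$. So $\cC$ is unsplittable exactly when, for all $F_1,\dots,F_k\in\cC$, there is $G\in\cC$ whose every $k$-colouring has a copy of $F_i$ in colour $i$ for some $i$. If $\cC$ is closed under disjoint unions or under joins, it suffices to consider $F_1=\dots=F_k$, which gives the usual vertex Ramsey property. This applies to the classes in both of our main theorems. Clearly $\Av(H)$ is splittable if and only if $\Av(\co H)$ is.

A \emph{rooted graph} has one distinguished vertex, usually called $x$. An \emph{amalgam} of two rooted graphs is a graph containing copies of both which have the same root and no other common vertex. The edges between the two copies are otherwise arbitrary.

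\begin{lemma}\label{lem-amalgam}
If $\cC$ is unsplittable, then any two rooted graphs in $\cC$ have an amalgam in $\cC$.
\end{lemma}

\begin{proof}
Suppose that $S$ and $D$ have none, so that $|S|\ge2$, and let $G\in\cC$. Colour a vertex $y$ red if it is the root of $|D|$ copies of $S$ that are pairwise disjoint apart from $y$. A copy of $D$ rooted at such a vertex would meet one of these copies only in $y$. Hence the red vertices avoid $D$.

If $y$ is not red, then a maximal family of such copies provides fewer than $|D||S|$ vertices, other than $y$, which meet every copy of $S$ rooted at $y$. Draw an arc from $y$ to each of them. The resulting digraph has a proper colouring with $2|D||S|$ colours, and the non-red vertices of any one colour avoid $S$. So $\cC$ is splittable.
\end{proof}

\subsection{The known cases}

\begin{lemma}\label{lem-positive}
Let $|H|\ge2$. If $|H|\le 3$, or $H$ is prime, or $H$ or $\co H$ is 2-connected, then $\Av(H)$ is unsplittable.
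\end{lemma}

\begin{proof}
The 2-connected case is proved in \cite{NR}. If $H$ is prime, then $\Av(H)$ is closed under lexicographic products, and every $k$-colouring of $F_1[F_2[\cdots[F_k]\cdots]]$ has a copy of some $F_i$ in colour $i$. Up to complementation, only the three-vertex path remains. Its avoiders are the disjoint unions of cliques, and for these the pigeonhole principle suffices.
\end{proof}

\begin{theorem}[R\"odl and Sauer \cite{RS}]\label{thm-RS}
If $|H|\ge4$ and $H$ has a cut vertex which is dominating, then $\Av(H)$ is splittable.
\end{theorem}

The next lemma is also from \cite{RS}. We prove it in the form that we need.

\begin{lemma}\label{lem-form}
Suppose that $|H|\ge4$ and neither $H$ nor $\co H$ is 2-connected. Then $H$ or $\co H$ has a vertex of degree at most one whose deletion leaves a join of two non-empty graphs.
\end{lemma}

\begin{proof}
There is a vertex $u$ such that $\co H-u$ is disconnected, that is, $H-u$ is a join. We may assume that $u$ has degree at least two in $H$. Then $H-u$ is not 2-connected, so one side of the join is a single vertex $w$. Now $H$ is connected, and remains so when any vertex other than $w$ is deleted. Hence $H-w$ is disconnected, and $w$ is the required vertex of $\co H$.
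\end{proof}

\section{Spreads}

We need sparse graphs in which a given graph appears inside every set of positive density. They come from a variant of the construction of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lemma}\label{lem-hyper}
For every $k\ge2$ and $0<\varepsilon<1$ there are a finite set $P$ and a family of $k$-tuples of distinct elements of $P$ such that:
\begin{enumerate}
\item[(i)] the incidence graph of elements and tuples has no cycle of length at most~$12$;
\item[(ii)] $P_1\times\dots\times P_k$ contains one of the tuples whenever $P_1,\dots,P_k\subseteq P$ all have size at least $\varepsilon|P|$;
\item[(iii)] some $n\ge1/\varepsilon$ of the tuples partition $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/2$ and $c=16k\delta^{-k}$. On a set of large size $N$, select each $k$-tuple of distinct elements independently with probability $cN^{1-k}$. The expected number of cycles violating (i) is bounded independently of $N$. A product of $k$ sets of size at least $\delta N$ is expected to contain at least $c\delta^kN/2=8kN$ selected tuples. By Chernoff's bound it contains fewer than $4kN$ with probability at most $e^{-kN}$, and there are at most $2^{kN}$ such products. So, for some outcome, we can delete one tuple from each short cycle and still have a tuple in every such product.

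A maximal family of disjoint remaining tuples now misses fewer than $\delta N$ elements. Let $P$ be its union, and keep the tuples lying in $P$. As $\varepsilon|P|\ge\delta N$, all three conditions hold.
\end{proof}

Let $T$ be a graph and $Z$ a set of at least two of its vertices. Apply Lemma~\ref{lem-hyper} with $k=|Z|$ and place a copy of $Z$ on every tuple, always in the same order. This is consistent because two tuples share at most one element. Extend the $n$ copies $Z_1,\dots,Z_n$ from (iii), by new vertices, to disjoint copies $T_1,\dots,T_n$ of $T$. We call the result an \emph{$\varepsilon$-spread of $T$ over $Z$}, and $P$ its \emph{pool}. Every edge not inside one of the $T_j$ has both ends in the pool.

If $T$ has a root $x$, its \emph{rooted $\varepsilon$-spread} is obtained by taking $Z$ to be the set of non-neighbours of $x$, and then identifying the $n$ copies of $x$ to a single root.

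Call a connected graph with at least three vertices \emph{tight} if its edges cannot be divided into two non-empty sets so that each cycle of length three or four lies within one set. Tight graphs are 2-connected. We shall often use the following two examples:
\begin{itemize}
\item the join of two graphs which each have at least two vertices;
\item the cone over a connected graph with at least two vertices.
\end{itemize}

\begin{lemma}\label{lem-spread}
Every $\varepsilon$-spread, rooted or not, has the following properties.
\begin{enumerate}
\item[(a)] Suppose that $Z$ contains $F$, and that a set $P_y\subseteq P$ of size at least $\varepsilon|P|$ is given for each vertex $y$ of $F$. Then there is a copy of $F$ in which each $y$ is played by a member of $P_y$.
\item[(b)] Each tight induced subgraph lies in one of the $T_j$ or in one of the planted copies of $Z$. In particular, $T$ contains it.
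\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem-hyper}(ii). For (b), call the $T_j$ and the remaining planted copies of $Z$ \emph{pieces}. Each edge lies in exactly one piece, so it suffices to show that each cycle of length at most four lies in a piece. For cycles not through the root this follows from Lemma~\ref{lem-hyper}(i). For cycles through the root it holds because a neighbour of the root in $T_j$ is outside the pool, and so has all its neighbours in $T_j$.
\end{proof}

To \emph{attach} a rooted graph at a vertex $y$ is to add a copy of it with root $y$, using new vertices and adding no other edges. Let $(F,f)$ be a rooted graph with $|F|\ge2$. Its \emph{funnel} is formed by taking a copy of $(F,f)$ with root $x$, attaching a copy of $(F,f)$ at each neighbour of $x$, and adding one more disjoint copy of $F$. The root of the funnel is $x$.

\begin{lemma}\label{lem-funnel}
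Let $T$ be obtained by attaching any rooted graph at the root $x$ of the funnel of $(F,f)$. Let $S$ be a rooted $\varepsilon$-spread of $T$, where $\varepsilon\le1/|T|$. Suppose that $Y\subseteq V(S)$ meets no copy of $F$ in exactly the vertex playing $f$. If $|Y\cap P|\ge\varepsilon|P|$, or if $x\in Y$, then $|P\setminus Y|<\varepsilon|P|$.
\end{lemma}

\begin{proof}
The first case follows from Lemma~\ref{lem-spread}(a). Suppose that $x\in Y$. In each $T_j$, the first copy of $F$ has a second vertex $y$ in $Y$. Either $y\in Z_j$, or $y$ is adjacent to $x$ and the copy attached at $y$ has a further vertex in $Y$, which lies in $Z_j$. So $Y$ meets every $Z_j$, and the first case applies.
\end{proof}

\section{The unsplittable principal classes}

Until Theorem~\ref{thm-main} we assume that $H$ is in the following \emph{standard form}. It has a vertex $u$ whose only neighbour is $v$, and
\[
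K=H-u=A\vee B,
\]
where $v\in A$, the graph $A$ is co-connected, $|A|\ge2$ and $|B|\ge1$. We write
\[
A=C+Q,
\]
where $C$ is the component of $A$ containing $v$, and $Q$ may be empty. Both $B$ and $Q$ are modules of $H$. In $\co H$, the vertex $u$ is adjacent to everything except $v$, and $\co K=\co A+\co B$. In particular $\co H$ is connected.

\subsection{When $B$ is a single vertex}

\begin{lemma}\label{lem-single}
If $|B|=1$, $|Q|\le1$ and $H$ is not prime, then $\Av(H)$ is splittable.
\end{lemma}

\begin{proof}
Let $B=\{b\}$ and let $X$ be a module with $2\le|X|<|H|$. We first show that $X\subseteq C-v$. Suppose that $b\in X$. Then $X$ meets $A$, since any vertex of $A-v$ distinguishes $b$ from $u$. Every vertex of $A\setminus X$ is adjacent to $b$, and hence to all of $X$. Since $A$ is co-connected, $A\subseteq X$, and then $u\in X$ too, a contradiction. So $b\notin X$. Considering adjacency to $b$ gives $u\notin X$, and adjacency to $u$ then gives $v\notin X$. Finally, if $X$ contained the vertex of $Q$, it would be a union of components of $A$, which is impossible as $|X|\ge2$ and $v\notin X$.

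Obtain $W$ from $H$ by deleting all but one vertex of $X$, and take that vertex as its root. Let $T$ be the funnel of $(H-b,u)$ with $W$ attached at the root. Let $T'$ be the funnel of $(\co H-u,v)$ with $\co W$ attached at the root. For a sufficiently small $\varepsilon$, let $S$ and $S'$ be their rooted $\varepsilon$-spreads, with pools $P$ and $P'$.

The vertices of degree at least two in $H$ form the cone over $C$, which is tight and includes $b$ and $X$. Neither $H-b$ nor $W$ has a 2-connected subgraph this large, so $T$ has none. By Lemma~\ref{lem-spread}(b), $S$ avoids $H$.

In $\co H$, the vertex $b$ has degree one. If $v$ also has degree one, the other vertices form the cone over the connected graph $\co A-v$. Otherwise $\co H-b$ is tight: each component of $\co A-v$ has a neighbour of $v$, and any two neighbours of $v$ lie on a four-cycle with $u$ and $v$. In both cases the vertices of degree at least two form a tight graph which includes $u$ and $X$. As before, $S'$ avoids $\co H$.

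By Lemma~\ref{lem-amalgam} it is enough to show that $S$ and $\co{S'}$ have no amalgam avoiding $H$. Suppose that $G$ is one. Lemma~\ref{lem-funnel} applies to the set of non-neighbours in $S$ of any vertex outside $S$, since that vertex could otherwise play $b$. It also applies to the set of $G$-neighbours in $S'$ of any vertex outside $S'$, since that vertex could otherwise play $u$. In particular, each neighbour of $x$ in $S$ is adjacent to all but fewer than $\varepsilon|P'|$ vertices of $P'$.

Fix $j$, and let $W_j$ be the copy of $W$ in $T_j$. The vertices of $P'$ that have the same neighbours in $W_j-x$ as $x$ does must avoid $X$, or they would complete $W_j-x$ to a copy of $H$. By Lemma~\ref{lem-spread}(a) there are fewer than $\varepsilon|P'|$ of them. Consequently all but at most $|H|\varepsilon|P'|$ vertices of $P'$ have a neighbour in $Z_j$.

By averaging, all but at most $2|H|\varepsilon|P'|$ vertices of $P'$ have a neighbour in at least half of the sets $Z_j$. Such a vertex has at least $|P|/(2|T|)\ge\varepsilon|P|$ neighbours in $P$. By Lemma~\ref{lem-funnel} it therefore has fewer than $\varepsilon|P|$ non-neighbours in $P$. So more than half of the pairs in $P\times P'$ are edges of $G$. The same argument in $\co G$, with $S$ and $S'$ exchanged, shows that more than half are non-edges. This is a contradiction.
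\end{proof}

\subsection{Traps}

From here until Theorem~\ref{thm-main} we assume that $|B|\ge2$. The symmetry of the last proof is lost. We deal with the sparse graph once and for all, and are left with a condition on the dense graph.

Let $D$ be a graph with root $x$. A set $Y\subseteq V(D)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] no copy of $K$ in $D$ meets $Y$ in exactly the vertex playing $v$;
\item[(A2)] no copy of $H-B$ in $D$ meets $Y$ in exactly the vertices playing $A$;
\item[(A3)] when $Q\neq\emptyset$, no copy of $H-Q$ in $D$ meets $Y$ in exactly the vertices playing $B$.
\end{enumerate}
The reason for this definition is as follows. Suppose that $D$ lies in a graph avoiding $H$. If the vertices outside $D$ whose neighbourhood in $D$ is $Y$ contain both $A$ and $B$, then $Y$ is admissible, since they could supply the missing $u$, $B$ or $Q$.

An admissible set $Y$ is \emph{heavy} if there is an admissible set $Y'$ with $x\in Y'$ such that $Y'\setminus Y$ avoids $B$. We call $D$ a \emph{trap} if it avoids $H$ and at least one of the following holds:
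\begin{enumerate}
\item[(T1)] every heavy set includes $x$;
\item[(T2)] the intersection of any $|A|$ heavy sets, not necessarily distinct, contains a copy of $B$ consisting of non-neighbours of $x$.
\end{enumerate}

\begin{lemma}\label{lem-cone}
For every $0<\delta<1$ there is a non-empty graph $\Lambda$ such that the cone over $\Lambda$ avoids $K$, and every set of at least $\delta|\Lambda|$ vertices of $\Lambda$ contains both $A$ and $B$.
\end{lemma}

\begin{proof}
Every dominating vertex of $K$ is in $B$. So if the cone contains $K$, then $\Lambda$ contains either $K$ or $A\vee(B-b)$ for a dominating vertex $b$ of $B$.

If $A$ is edgeless and $B=K_2$, let $\Lambda$ be the disjoint union of $r$ cliques of size $r$, for large $r$. This works because it has no induced three-vertex path.

Otherwise let $\Lambda$ be a $\delta$-spread of $A+B$ over all its vertices, and use Lemma~\ref{lem-spread}. The graph $K$ is tight and larger than both $A$ and $B$. The same holds for $A\vee(B-b)$ if $|B|\ge3$. The remaining possibility is that $B=K_2$ and $A$ has an edge. Then $A\vee(B-b)$ contains the cone over a largest component of $A$, which is tight and is not contained in $A+B$.
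\end{proof}

\begin{lemma}\label{lem-trap}
If there is a trap, then $\Av(H)$ is splittable.
\end{lemma}

\begin{proof}
Let $D$ be a trap. Form $T$ from $A$ by adding a root $x$ adjacent to $v$ and, for each $m\in A-v$, a vertex $w_m$ adjacent just to $m$ and $x$. The neighbours of $x$ are independent.

We claim that $T$ avoids $K$. Since $|K|\ge|A|+2$, a copy of $K$ would use some $w_m$. The opposite side of the join would be $\{x,m\}$, whose only possible common neighbours are $w_m$ and $v$. This forces $|K|=4$ and $m$ adjacent to $v$. But $A$ is edgeless when $|A|=2$.

Take $\Lambda$ from Lemma~\ref{lem-cone} with $\delta=2^{-|D|}/|T|$. Let $I$ be the set of all maps from $V(T-x)$ to $V(\Lambda)$. Take copies $T^i$ of $T$, for $i\in I$, which share only their root, and write $y^i$ for the vertex playing $y$ in $T^i$. A \emph{line} is a set of vertices $y^i$ in which $y\ne x$ is fixed, $i(y)$ varies freely, and the other values of $i$ are fixed. The lines partition the vertices other than $x$. Place a copy of $\Lambda$ on each line, and call the resulting graph $S$.

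We show that $S$ avoids $K$, and hence $H$. Call each $T^i$, and each line together with $x$, a \emph{piece}. Every four-cycle lies in a piece. Indeed, a cycle through $x$ consists either of $x$ and three of its neighbours, which must lie on one line, or of $x$, a non-neighbour $y^i$, and two vertices of $T^i$. A cycle not through $x$ that uses both kinds of edge must use at least two edges of the copies of $T$. It must also use at least two line edges belonging to the same $y$, since $i(y)$ has to return to its initial value. In a four-cycle these two line edges would be consecutive, and the fourth vertex would lie in two different copies of $T$, which is impossible.

Two pieces share at most two vertices. In a complete bipartite graph with both sides of size at least two, we can pass between any two four-cycles by changing one vertex at a time. So a copy of $K$ would lie in a single piece, and we know that the pieces avoid $K$.

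Now suppose that $S$ and $D$ have an amalgam avoiding $H$. The \emph{type} of a vertex of $S-x$ is its neighbourhood in $D$. Call such a vertex $z$ \emph{typical} if the vertices of its line with the same type contain $B$, and also contain a copy of $A$ in which $z$ plays $v$. On each line fewer than $\delta|\Lambda|$ vertices of any one type are not typical, for otherwise those vertices would contain both $A$ and $B$. By the choice of $\delta$, there is an $i$ for which every vertex of $T^i-x$ is typical.

Let $Y_y$ be the type of $y^i$. All these sets are admissible. The set $Y_v$ includes $x$, so it is heavy. For $m\in A-v$, the vertex $w_m^i$ plays $v$ in a copy of $A$ on its line whose vertices all have type $Y_{w_m}$, and it is the only neighbour of $m^i$ in that copy. Hence $Y_{w_m}\setminus Y_m$ avoids $B$. As $x\in Y_{w_m}$, the set $Y_m$ is heavy. Since $x\notin Y_m$, condition (T1) fails. But a copy of $B$ as in (T2), for the sets $Y_m$ with $m\in A$, would form a copy of $H$ with $x$ and the copy of $A$ in $T^i$. So there is no such amalgam, and Lemma~\ref{lem-amalgam} applies.
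\end{proof}

\subsection{Constructing traps}

When $C$ is not too small, a trap can be made by adding one vertex to a join of spreads.

\begin{lemma}\label{lem-bigC}
If $|C|\ge3$, then there is a trap.
\end{lemma}

\begin{proof}
Since $A$ is co-connected, $|A|\ge4$. Start with $L+B^*$, where $L$ is a copy of $A-v$ and $B^*$ is a copy of $B$. Partition $L$ into the set $L_1$ corresponding to the neighbours of $v$, the set $L_2$ corresponding to the rest of $C-v$, and the set $L_3$ corresponding to $Q$. Divide $L\cup B^*$ into \emph{groups}. If $L_2=\emptyset$, each vertex is a group by itself. Otherwise $B^*$ is one group, $L_3$ is another if it is non-empty, and the remaining groups are single vertices. Form $T$ by adding:
\begin{itemize}
\item for each group in $L$, a new copy of $A-v$, to which every vertex of the group is joined just as $v$ is joined to $A-v$;
\item for each group in $B^*$, a new copy of $A$, with the vertex playing $v$ joined to the whole group;
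\item a disjoint copy of $B$.
\end{itemize}
Let $Z$ be the set of added vertices, and let $F$ be an $\varepsilon$-spread of $T$ over $Z$, where $\varepsilon<1/(3|A||T|)$. Let $D$ consist of the join of $r\ge1/\varepsilon$ copies $F_1,\dots,F_r$ of $F$, with pools $P_1,\dots,P_r$, and a root $x$ adjacent precisely to the pools and the copies of $L_1$.

\medskip\noindent\textbf{Step 1: $F_i\cup\{x\}$ avoids $K$.}
By Lemma~\ref{lem-spread}(b) and the construction of $T$, a tight induced subgraph of $F_i$ is of one of three kinds:
\begin{enumerate}
\item[(1)] it is contained in $A$;
\item[(2)] it has at most $|B|+1$ vertices;
\item[(3)] it lies in the union of a group $L_3$ with the copy of $C-v$ joined to it. This union has $|A|-1$ vertices, of which $|C|-1$ are adjacent to $x$.
\end{enumerate}
As $A$ is not a join, it follows that
\begin{equation}\label{eq-join}
\text{a tight join contained in $F_i$ has at most $|K|-3$ vertices.}\tag{$*$}
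\end{equation}
So a copy of $K$ in $F_i\cup\{x\}$ is possible only if $|B|=2$ and $x$ plays a vertex of $B$. Let $s\ge3$ be the largest size of a component of $A$. The other vertex of $B$ then gives a cone over such a component. This is a tight subgraph of $F_i$ with $s+1$ vertices, at least $s\ge|C|$ of them adjacent to $x$. It is of none of the three kinds.

\medskip\noindent\textbf{Step 2: in no copy of $A$ in $F_i$ is $x$ adjacent to exactly the vertex playing $v$.}
Suppose otherwise, and let $y$ play $v$. The non-neighbours of $x$ in $F_i$ form the copies of $L_2$, $L_3$ and $B^*$. There are no edges between these sets, and $y$ has neighbours in at most one of them. Since $C$ is connected, the copy of $C-v$ lies in that one set. It cannot be $L_2$, which is too small, so it is $L_3$ or $B^*$. If $L_2=\emptyset$, then $y$ has only one neighbour there, whereas $v$ has $|C|-1\ge2$ neighbours in $C$. If $L_2\ne\emptyset$, then $y$ is adjacent to the whole set, whereas $v$ has a non-neighbour in $C$.

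\medskip\noindent\textbf{Step 3: $D$ avoids $H$.}
Since $\co H$ is connected, Step 1 shows that a copy of $H$ must use $x$. Say $x$ plays $z$. Each component of $\co H-z$ is placed in a single $F_i$, so by Step 1 there are at least two components. Step 2 excludes $z=u$. Hence every vertex other than $v$ and $z$ is in the component of $u$, and $z$ is the only neighbour of $v$ in $\co H$. Thus $z\in A$ and some $F_i$ contains $(A-v-z)\vee B$, contrary to \eqref{eq-join}.

\medskip\noindent\textbf{Step 4: $D$ satisfies (T2).}
Let $Y$ be admissible with $x\in Y$, and suppose that $|P_i\setminus Y|\ge\varepsilon|P_i|$. We claim that some copy of $A$ in $F_i\cup\{x\}$ meets $Y$ in exactly the vertex playing $v$. If $|P_i\cap Y|\ge\varepsilon|P_i|$, this follows from Lemma~\ref{lem-spread}(a). If not, then some $T_j$ in $F_i$ has $Z_j\cap Y=\emptyset$. If its copy of $L$ has a vertex in $Y$, use that vertex and the copy of $A-v$ joined to it. Otherwise use $x$ and $L$. This proves the claim.

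Every other pool is completely joined to this copy of $A$. By (A1), $P_{i'}\setminus Y$ avoids $B$ for all $i'\ne i$, and so has size less than $\varepsilon|P_{i'}|$. Writing $P$ for the union of the pools, we conclude that $|P\setminus Y|\le2\varepsilon|P|$ for every admissible $Y$ that includes $x$.

A subset of $P$ avoiding $B$ has size less than $\varepsilon|P|$, so each heavy set misses fewer than $3\varepsilon|P|$ vertices of $P$. Hence any $|A|$ heavy sets have in common a whole set $Z_j$ from some $F_i$. By (A2) each of them includes every vertex of the corresponding $B^*$. This is (T2).
\end{proof}

It remains to consider $|C|\le2$, in which case $Q\neq\emptyset$. Here we describe the complement of the trap. Let $B_1$ be a largest component of $\co B$, and put
\[
t=|B_1|,\qquad \Delta=\co H-B.
\]
The graph $\Delta$ has $|A|+1$ vertices, and we take $u$ as its root. The only non-neighbour of $u$ in $\Delta$ is $v$.

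\begin{lemma}\label{lem-smallC}
If $|C|\le2$, and either $t\ge|A|$ or $|Q|\ge2$, then there is a trap.
\end{lemma}

\begin{proof}
Let $T$ be the funnel of $(\co K,v)$ with a rooted graph $T^*$, specified below, attached at its root $x$. Let $E$ be a rooted $\varepsilon$-spread of $T$, for sufficiently small $\varepsilon$, and put $D=\co E$. In this proof adjacency refers to $E$.

By (A1) and Lemma~\ref{lem-funnel}, an admissible set that includes $x$ misses fewer than $\varepsilon|P|$ vertices of the pool. By Lemma~\ref{lem-spread}(a), a heavy set therefore misses fewer than $2\varepsilon|P|$.

To make a neighbour $y$ of $x$ an \emph{anchor} is to add a new copy of $\co B$ and join all its vertices to $y$. Call an index $j$ \emph{good} for an admissible set $Y$ if $Z_j\subseteq Y$ and the anchors of $T_j$ outside $Y$ are independent.

At most one index with $Z_j\subseteq Y$ fails to be good. Otherwise there are adjacent anchors $y,y'\notin Y$ in such a $T_j$, and an anchor $y''\notin Y$ in another copy of $T$. Let $y$ play $u$, let its copy of $\co B$ play $\co B$, and let $y''$ play $v$. If $|C|=2$, let $y'$ play the other vertex of $C$. We get a copy of $\co H-Q$ in $E$ which violates (A3). Since $n\ge1/\varepsilon$, it follows that any $|A|$ heavy sets have a common good index.

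\medskip\noindent\textbf{Case 1: $t\ge|A|$, and the cone over $B_1$ is not isomorphic to $\Delta$.}
Let $T^*$ be $\Delta$ with a further copy of $\Delta$ attached at each neighbour of the root. The cone over $B_1$ is tight and is contained in $\co H$. It is contained in neither $\co K$ nor $\Delta$, so $E$ avoids it. Thus $D$ avoids $H$.

Let $Y$ be heavy and let $j$ be good for $Y$. Applying (A2) to the attached copies of $\Delta$ in $T_j$ shows that their roots are in $Y$. Applying it to the first copy then gives $x\in Y$. So (T1) holds.

\medskip\noindent\textbf{Case 2: the cone over $B_1$ is isomorphic to $\Delta$.}
Now $t=|A|$ and $\Delta$ is tight. Let $d$ be its number of dominating vertices. Let $\Delta^+$ be the cone over $\Delta$, still rooted at $u$. Form $T^*$ from $\Delta^+$ by making its $d+1$ dominating vertices anchors, and attaching a copy of $\Delta$ at every other neighbour of the root.

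Let $Y$ be heavy and let $j$ be good for $Y$. At most one anchor of $T_j$ is outside $Y$, and by (A2) the roots of the attached copies of $\Delta$ are in $Y$. Deleting a suitable anchor from $\Delta^+$ leaves a copy of $\Delta$ rooted at $x$ whose other vertices are in $Y$. By (A2), $x\in Y$. So (T1) holds.

In $\co H$, the vertex $u$ is dominating in one copy of $\Delta$ and is not dominating in another. We show that $E$ has no such vertex. The components of $Z$ have at most $|A|$ vertices. So every copy of $\Delta$ in $E$ lies in a block of some $T_j$ with more than $|A|$ vertices. These \emph{large} blocks are $\Delta^+$, the attached copies of $\Delta$, and the cones formed by an anchor and a largest component of its copy of $\co B$. By construction, each vertex of $E$ is dominating in all the large blocks that include it, or in none.

It remains to see that a vertex $y$ which is dominating in a copy of $\Delta$ is dominating in the surrounding large block. This is trivial unless the block is $\Delta^+$. If it failed there, the copy would be $\Delta^+$ with a non-neighbour of $y$ deleted, and would have at least $d+2$ dominating vertices. Hence $D$ avoids $H$.

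\medskip\noindent\textbf{Case 3: $t<|A|$ and $|Q|\ge2$.}
For each component $F$ of $\co B$ define a graph $R_F$. If $F$ is complete, then $R_F$ is a clique of size $|F|+|A|$. Otherwise $R_F$ is a $1/(|A|+1)$-spread of $F$ over all its vertices. In the latter case, independent sets avoid $F$ and so have size less than $|R_F|/(|A|+1)$. In both cases $R_F$ still contains $F$ after $|A|$ independent sets are deleted. Let $R$ be the disjoint union of the $R_F$. Let $T^*$ be the cone over $R$, rooted at its apex, with every vertex of $R$ made an anchor.

Given $|A|$ heavy sets, take a common good index $j$. Their intersection contains a copy of $\co B$ inside the copy of $R$ in $T_j$. In $D$ this is a copy of $B$ consisting of non-neighbours of $x$. So (T2) holds.

The graph $\Delta$ is the join of $\co Q$ with the subgraph of $\co H$ on $C\cup\{u\}$, so it is tight. We show that $T$ avoids it, which implies that $D$ avoids $H$. All blocks of $T$ outside the cone over $R$ have at most $|A|$ vertices. Every dominating vertex of $\Delta$ is in $Q$, so if that cone contains $\Delta$, then $R$ contains $\Delta-q$ for some $q\in Q$. The graph $\Delta-q$ is connected and not complete. It therefore lies in some $R_F$ with $F$ not complete, and $3\le|F|<|A|$. If $|Q|\ge3$, then $\Delta-q$ is tight and has $|A|$ vertices, contrary to Lemma~\ref{lem-spread}(b). If $|Q|=2$, then $|C|=2$ and $F$ is a three-vertex path. But then $\Delta-q$ has a triangle and $R_F$ has none.
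\end{proof}

The graphs that are left have a much simpler trap.

\begin{lemma}\label{lem-cycle}
If $|C|\le2$, $|Q|=1$ and $t<|A|$, then there is a trap.
\end{lemma}

\begin{proof}
Let $E$ be the graph on the integers modulo a large number, in which two vertices are adjacent when they differ by $1$ or $2$. Let $D=\co E$, with any root. Each neighbourhood in $E$ is a four-vertex path. The neighbourhood of $u$ in $\co H$ is an independent set of size at least three if $|C|=1$, and a disconnected graph with at least four vertices if $|C|=2$. So $D$ avoids $H$.

Let $Y$ be admissible, and suppose that its complement $U$ is non-empty. We show that $Y=\emptyset$. Adjacency again refers to $E$.

If $|C|=1$, then $\Delta$ is a three-vertex path with end $u$. By (A2), for each $i\in U$ one of $i+2$ and $i+4$ is in $U$. If $|C|=2$, then $\Delta$ is a triangle with a pendant edge, and $u$ has degree two. By (A2), for each $i\in U$ the set $U$ meets both $\{i+1,i+2,i+4\}$ and $\{i-1,i+1,i+3\}$, and so it contains an edge within $\{i-1,\dots,i+4\}$. In both cases $U$ meets every four consecutive vertices. The components of $\co B$ have at most $|C|$ vertices. Hence $U$ contains a copy of $\co B$ far from any given copy of $\co A$. By (A1), whenever all vertices of a copy of $\co A$ other than the one playing $v$ are in $U$, that one is in $U$ too.

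If $|C|=1$, then $\co A$ is an edge, and so $U$ is everything. If $|C|=2$, then $\co A$ is a three-vertex path with end $v$. From $i,i+2\in U$ we obtain $i+3,i+4\in U$, and then $i+1\in U$. From $i,i+1\in U$ we obtain $i+3\in U$, and then $i+2\in U$ by the previous sentence. Again $U$ is everything.

The empty set is not heavy, because $D$ contains $B$. So (T1) holds.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm-main}
Let $H$ be a graph with at least two vertices. The class $\Av(H)$ is unsplittable if and only if $|H|\le3$, or $H$ is prime, or one of $H$ and $\co H$ is 2-connected.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem-positive}. Suppose that $H$ satisfies none of the conditions. By Lemma~\ref{lem-form} we may assume that $H$ has a vertex $u$ of degree at most one such that $H-u$ is a join. If $u$ is isolated, it is a dominating cut vertex of $\co H$, and Theorem~\ref{thm-RS} applies. Otherwise let $v$ be its neighbour, and let $A$ be the vertex set of the component of $\co H-u$ containing $v$. If $A=\{v\}$, then $v$ is a dominating cut vertex of $H$, and Theorem~\ref{thm-RS} applies again. So we may assume that $H$ is in standard form.

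If $|B|\ge2$, then one of Lemmas \ref{lem-bigC}, \ref{lem-smallC} and \ref{lem-cycle} provides a trap, and $\Av(H)$ is splittable by Lemma~\ref{lem-trap}. If $|B|=1$ and $|Q|\le1$, we use Lemma~\ref{lem-single}. Finally, suppose that $B=\{b\}$ and $|Q|\ge2$. In $\co H$ the only neighbour of $b$ is $u$, and $\co H-b$ is the join of $\co Q$ with a co-connected graph on $C\cup\{u\}$. So $\co H$ is in standard form with $\co Q$ in the role of $B$, a case already covered.
\end{proof}

\section{Finitely based classes}

The conditions in Theorem~\ref{thm-main} can be tested in polynomial time. With several forbidden graphs, the edges between the two sides of an amalgam can be made to carry out a computation.

\begin{theorem}\label{thm-undec}
There is no algorithm which, given a finite set of graphs, decides whether the class of graphs avoiding all of them is unsplittable.
\end{theorem}

\begin{proof}
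By Berger's theorem \cite{Berger}, it is undecidable whether a finite set of Wang tiles can tile the plane. By compactness, it can do so exactly when it can tile every finite square. Given tiles $1,\dots,k$, we construct a class $\cT$ which is unsplittable if and only if they tile the plane.

Choose four pairwise non-isomorphic trees of the same large size, none having a non-trivial automorphism. Subdivided claws with three different leg lengths will do. Let the \emph{gadgets} $\Gamma_1,\dots,\Gamma_4$ be their joins with $K_2$. In the four trees, mark sequences of distinct, pairwise non-adjacent vertices of lengths $k+1$, $2k+1$, $2$ and $3$ respectively. Each gadget is tight and has every edge in a triangle.

Let $x,b,b'$ be vertices of a graph, and let $a,a'$ be $k$-tuples of vertices. We say that, \emph{at $x$},
\begin{itemize}
\item $a$ is a \emph{first row} if some copy of $\Gamma_1$ has marks $(x,a)$;
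\item $a$ and $a'$ are \emph{rows}, and $a$ \emph{precedes} $a'$, if some copy of $\Gamma_2$ has marks $(x,a,a')$;
\item $b$ is a \emph{first column} if some copy of $\Gamma_3$ has marks $(x,b)$;
\item $b$ and $b'$ are \emph{columns}, and $b$ \emph{precedes} $b'$, if some copy of $\Gamma_4$ has marks $(x,b,b')$.
\end{itemize}
First rows count as rows, and first columns as columns. The \emph{cell} formed by a row $a$ and a column $b$ \emph{carries} the tile $\tau$ if $a_\tau$ is adjacent to $b$. Let $\cT$ consist of the graphs in which the following hold at every vertex $x$.
\begin{enumerate}
\item[(1)] Distinct rows are disjoint. The vertices of the rows form an independent set, the columns form an independent set, and these two sets are disjoint.
\item[(2)] Each row and each column has at most one predecessor, and the first ones have none.
\item[(3)] The cell of a first row and a first column carries a tile.
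\item[(4)] If $(a,b)$ carries $\tau$ and $a$ precedes $a'$, then $(a',b)$ carries a tile, and every tile that it carries may be placed above $\tau$. The corresponding statement holds for columns, with `to the right of' in place of `above'.
\end{enumerate}
Any violation is witnessed by the subgraph induced on at most two gadgets. So $\cT$ is a class with finitely many forbidden graphs, and these can be computed from the tiles. It is closed under disjoint unions.

Suppose that $\cT$ is unsplittable, and fix $n$. Take a root $x$ and disjoint $k$-tuples $a^1,\dots,a^n$. Add a copy of $\Gamma_1$ with marks $(x,a^1)$ and, for each $i<n$, a copy of $\Gamma_2$ with marks $(x,a^i,a^{i+1})$, all unmarked vertices being new. Any copy of a gadget in this graph has two adjacent dominating vertices. One of them is unmarked, so the copy lies inside an added gadget. By the choice of trees it equals that gadget and has the same marks. Hence this graph is in $\cT$. So is the analogous graph with $n$ columns. By Lemma~\ref{lem-amalgam} they have an amalgam in $\cT$, and by (3) and (4) its cells give a tiling of the $n\times n$ square.

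Conversely, suppose that there is a tiling of the plane, with tile $\theta(i,j)$ in row $i$ and column $j$. Let $F\in\cT$ with $|F|\ge2$, and let $r\ge2$. Apply Lemma~\ref{lem-hyper} with tuples of length $|F|$ and $\varepsilon=1/r$, and place a copy of $F$, which we call a \emph{piece}, on every tuple. In every $r$-colouring some piece is monochromatic. It suffices to add edges, none inside a piece, so as to obtain a graph in $\cT$.

For now, rows and columns are those defined within individual pieces. Say that one has \emph{depth} $i$ if passing to the predecessor $i$ times leads to a first row or column. By (2) the depth is unique when it exists. For each vertex $x$, each row $a$ at $x$ of depth $i$, and each column $b$ at $x$ of depth $j$ in a different piece, add an edge from $a_{\theta(i,j)}$ to $b$. We say that this edge is added \emph{for $x$}. Call the resulting graph $G$.

By Lemma~\ref{lem-hyper}(i), no edge is added inside a piece. Moreover, if $F'$ and $F''$ are different pieces through $x$, then the only edges between $F'-x$ and $F''-x$ are those added for $x$. So (1) and (2) hold for the rows and columns of all the pieces together. A cell whose row and column lie in different pieces carries exactly $\theta(i,j)$ if they have depths $i$ and $j$, and carries nothing if either depth is undefined. So (3) and (4) hold as well.

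It remains to check that every gadget in $G$ lies in a piece. Suppose that an edge $yz$, added for $x$, lies in a triangle $yzw$. Then $w\ne x$, because marks are non-adjacent. Each pair among $y,z,w$ is connected by a path of length at most four in the incidence graph. By Lemma~\ref{lem-hyper}(i) these three paths form a tree. Since $x$ is on the path from $y$ to $z$, it is also the middle vertex of one of the other two, say the path from $w$ to $y$. Then $wy$ was added for $x$. So $w$ and $z$ are both columns at $x$, or both lie in rows at $x$, and by (1) they are not adjacent. This contradiction shows that no added edge is in a triangle.

A gadget in $G$ therefore uses no added edge. Being tight, it lies in one piece, as in Lemma~\ref{lem-spread}(b). Thus $G\in\cT$, and $\cT$ is unsplittable.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm-main} may be compared with the results on permutations in \cite{JV,AJ}. Prime graphs correspond to simple permutations, and in both settings there are a few exceptions of size three. The 2-connected graphs are the new feature: they give unsplittable classes because graphs can be glued freely at a vertex. Among graphs on five vertices, the theorem covers those obtained by doubling one vertex of a four-vertex path, namely the fork, the banner and their complements. Each defines a splittable class, although the path itself defines the unsplittable class of cographs.

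The number of forbidden graphs used in Theorem~\ref{thm-undec} grows with the number of tiles. This leaves a gap between our two results.

\begin{question}
Is splittability decidable for classes defined by two forbidden induced subgraphs, or by any fixed number of them?
\end{question}

Lemma~\ref{lem-amalgam} holds for arbitrary relational structures, and spreads can be formed in many of them. Ordered graphs and tournaments seem the natural places to look next for a classification of the unsplittable principal classes.

\end{document}
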